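\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\ua}{{\uparrow}}
\newcommand{\da}{{\downarrow}}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\DeclareMathOperator{\tr}{tr}
\title{Landau-Zener transitions at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A two-level system is swept at speed $\epsilon$ through an avoided crossing of gap $g$, and its bias is coupled to a quantum environment. We make no Markov approximation. At any coupling strength, the transition probability is the Landau-Zener probability plus a non-negative term due to the absorption of energy. At inverse temperature $\beta$ we reduce the problem to one in which a level decays at the rate $\kappa=\epsilon\beta/2$. This yields a Landau-Zener formula for the spin-boson model at positive temperature, with a crossover at $\kappa=g$. For $\kappa>g$ a weakly coupled Ohmic bath leaves the exponent unchanged and contributes a prefactor, which we compute. The same holds at any coupling if $\kappa$ is large. For $\kappa<g$ the exponent is $2\int_0^\kappa\sqrt{g^2-y^2}\,dy$, up to an error of the order of the coupling. There the upper bound on the probability holds for every small coupling, and the lower bound on average over the coupling.
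\end{abstract}

\maketitle

\section{Introduction}

A two-level system that is swept slowly through an avoided crossing leaves its ground state with exponentially small probability. An environment at positive temperature opens a second route, because it can supply part or all of the missing energy. We determine how the two routes combine, and at which temperature the second one takes over.

The Hamiltonian of the system is
\[
H_s=\tfrac12(s\sigma_z+g\sigma_x),\qquad s=\epsilon t,\quad (g,\epsilon>0),
\]
and $p$ is the probability of going from the ground state at $t=-\infty$ to the excited state at $t=+\infty$. For the isolated system it is \cite{L,Z}
\[
p_0:=\exp(-\pi g^2/2\epsilon).
\]
We couple the bias $s$ to an environment in a stationary state. The main example is the spin-boson model \cite{LCD} with the Ohmic spectral density
\begin{equation}\label{ohm}
J(\omega)=2\alpha\omega e^{-\omega/\omega_c}.
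\end{equation}

For a dephasing Lindbladian of strength $\gamma$, Fraas and H\"anggli \cite{FH}, building on \cite{AFGG}, proved that $p$ is the sum of the coherent term $p_0$, an explicit incoherent term of order $\gamma\epsilon$, and a remainder $O(\gamma\epsilon^2)$. Joye \cite{J} treated general small dissipators. Joye, Merkli and Spehner \cite{JMS} treated a Bose reservoir with a weak, energy conserving coupling. The errors in these results are powers of the small parameters. They hide $p_0$ unless the coupling is itself exponentially small.

In the physics literature the case of zero temperature is understood. Ao and Rammer \cite{AR} predicted that then $p=p_0$ at any coupling. Wubs, Saito, Kohler, H\"anggi and Kayanuma \cite{W,S} derived this identity by summing the Dyson series for discrete environments. They extended the Brundobler-Elser formula \cite{BE} and the no-go rule \cite{Si} for multistate crossings. At positive temperature the known results are semiclassical \cite{AR,Sh00}, perturbative \cite{MMR} or numerical \cite{NT,ABFS}. They indicate that a quantum and an activated regime meet at a temperature of order $\epsilon/g$. We know of no proof of this, and of no formula for $p$ that is accurate on the scale of $p_0$ at fixed coupling and positive temperature.

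Our first result (Theorem~\ref{thm1}) makes the separation found in \cite{FH} exact for microscopic environments. At any coupling strength,
\begin{equation}\label{split}
p=p_0+p_{\rm abs},
\end{equation}
where $p_{\rm abs}\ge0$ is the probability of a transition in which the environment loses energy. Thus such an environment never improves adiabatic passage, as was observed numerically in \cite{ABFS}. For discrete non-degenerate spectra (\ref{split}) can be read off from \cite{S}. Our proof needs no assumption on the spectrum.

The main results concern equilibrium at inverse temperature $\beta$. They are expressed through
\begin{equation}\label{S}
\kappa=\frac{\epsilon\beta}{2},\qquad S(\kappa)=2\int_0^{\min(\kappa,g)}\sqrt{g^2-y^2}\,dy .
\end{equation}
For $\kappa\ge g$ this is the Landau-Zener exponent $\pi g^2/2$. For $\kappa\ll g$ one has $S/\epsilon\approx\beta g$, the Arrhenius exponent. For every bounded coupling of norm at most $\lambda$ we prove (Theorem~\ref{thm2})
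\begin{equation}\label{sandwich}
p_0\le p\le\frac{\kappa+g}{|\kappa-g|}\exp\Bigl(-\frac{S(\kappa)-2\lambda\min(\kappa,g)}{\epsilon}\Bigr).
\end{equation}

For the Ohmic bath more can be said. Fix $\kappa>g$ and let $\alpha\omega_c/\kappa$ be small. Then (Theorem~\ref{thm3} and Corollary~\ref{cor}), as $\epsilon\to0$,
\begin{equation}\label{low}
p=\exp\Bigl(-\frac{\pi g^2}{2\epsilon}+\alpha\,\vartheta(\kappa/g)\bigl(1+O(\alpha\omega_c/\kappa+\epsilon)\bigr)\Bigr),
\end{equation}
where, with $I_1$ the modified Bessel function,
\[
\vartheta(\tau)=2\pi^2\int_0^\infty\frac{xI_1(x)^2}{e^{2\tau x}-1}\,dx .
\]
The coupling is fixed here, and it may be arbitrarily large if $\kappa$ is large. For large $\kappa$ the correction to the exponent is $\frac{\pi^6}{30}\alpha(g/\epsilon\beta)^4$, the fourth power of the temperature. As $\tau\downarrow1$, $\vartheta(\tau)$ diverges like $\pi/(2(\tau-1))$. Beyond that point the exponent itself changes. For $\kappa<g$ we prove (Theorem~\ref{thm4})
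\begin{equation}\label{high}
-\epsilon\log p=S(\kappa)+O(\alpha)+o(1),\qquad(\epsilon\to0).
\end{equation}
The upper bound on $p$ in (\ref{high}) holds for each small $\alpha$. The lower bound is proved on average over $\alpha$, and pointwise only when $\alpha$ is polynomially small in $\epsilon$. The crossover temperature is therefore $\epsilon/2g$. It resembles the crossover in the decay of a metastable state \cite{A,GWH}.

The proofs rest on one observation. Since the sweep is linear, a translation in time is a shift of the bias. The KMS condition permits a translation by the imaginary time $i\beta/2$, and this replaces $s$ by $s+i\kappa$. One level then decays, and the oscillatory cancellations that make $p$ small become exponential damping. The function $S$ is Dykhne's integral \cite{D} of the gap up to the branch point $ig$, stopped at $i\kappa$ if that comes first. Complex times were used heuristically for this problem in \cite{Sh00,Sh04}, and the isolated system with a decaying level was solved in \cite{AS}. Open cases are listed in Section~\ref{sec:ext}.

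\section{Preliminaries}

We introduce the environments, the transition probability and its Wick expansion. The letter $c$ stands for positive constants that may change from line to line.

\subsection{Environments}
An environment consists of a von Neumann algebra $\mathfrak M$, a self-adjoint operator $L$ with $e^{itL}\mathfrak Me^{-itL}=\mathfrak M$, a unit vector $\Omega$ with $L\Omega=0$, and a self-adjoint operator $\Phi$ affiliated with $\mathfrak M$. We write $\Phi(t)=e^{itL}\Phi e^{-itL}$. The operator $L$ measures the energy gained by the environment, and $\Omega$ is a ground state if $L\ge0$. The environment is \emph{thermal} if $\Omega$ is a KMS state at inverse temperature $\beta$. Of this we only use \cite{BR}
\begin{equation}\label{kms}
\|e^{-\beta L/2}a\Omega\|=\|a^*\Omega\|,\qquad(a\in\mathfrak M).
\end{equation}
We consider two types of environment.

\emph{Type (B).} The operators $\Phi$ and $[L,\Phi]$ are bounded. This includes spin baths, Fermi gases and bounded, smooth classical noise.

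\emph{Type (G).} The environment is a thermal Bose field with spectral density $J$, in the Araki-Woods representation. Thus $\Omega$ is the vacuum of the Fock space over $L^2(\mathbb R,d\omega)$, and
\[
L=d\Gamma(\omega),\qquad\Phi=a(h)+a^*(h),\qquad|h(\omega)|^2=\frac{J(|\omega|)}{|1-e^{-\beta\omega}|}.
\]
The algebra is generated by the Weyl operators of the $\Phi(t)$. For $\beta=\infty$ one uses $L^2(\mathbb R_+)$. We assume that $(1+|\omega|)h\in L^2$, and that
\[
C(t)=\langle\Omega,\Phi(t)\Phi\Omega\rangle=\int|h(\omega)|^2e^{-i\omega t}\,d\omega
\]
and $\dot C$ are integrable. For $0\le\theta\le\beta/2$ let $C_\theta(t)=C(t-2i\theta)$. Since $C(t-i\beta)=C(-t)$, Poisson's formula for the strip gives $\|C_\theta\|_1\le\|C\|_1$. The Ohmic bath satisfies the assumptions, and for $\beta\omega_c\ge1$
\begin{equation}\label{norms}
\|C_\theta\|_1\le\frac{c\,\alpha}{\omega_c^{-1}+\min(2\theta,\beta-2\theta)},
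\end{equation}
see Appendix~\ref{app:ohm}.

\subsection{The transition probability}
Let $\Pi=\ket\da\bra\da$. The total Hamiltonian is $H_{\epsilon t}+L+\Pi\Phi$. Any coupling through $\sigma_z$ takes this form once its $\ua$ component is absorbed in $L$. The state $\Omega$ is then stationary when the spin is frozen at $\ua$, which is the situation at $t=-\infty$.

We pass to the interaction picture, drop a scalar, and allow for a complex shift $k$ of the bias. Let $U_k(t,t')$ solve $i\partial_tU=KU$, where
\begin{equation}\label{K}
K(t)=\frac g2\sigma_x+\Pi\,(\Phi(t)-z),\qquad z=\epsilon t+k .
\end{equation}
For type (G) it is defined by its Dyson series in $g$, whose terms are integrals of Weyl operators. It is entire in $k$ and has entries in $\mathfrak M$. For $t\ge t'$ and $\operatorname{Im}k\ge0$ it is a contraction. Set
\[
A_T(k)=\bra\ua U_k(T,-T)\ket\ua\in\mathfrak M .
\]
The ground state of $H_s$ as $s\to-\infty$ and its excited state as $s\to+\infty$ both tend to $\ket\ua$. Hence the \emph{transition probability} is
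\[
p=\lim_{T\to\infty}\|A_T(0)\Omega\|^2 .
\]
For $\psi(t)=U_k(t,t_0)\ket\ua\otimes\Omega$ we have
\begin{equation}\label{field}
\|\Phi(t)\psi(t)\|+\|\Phi(t)^2\psi(t)\|+\|\dot\Phi(t)\psi(t)\|\le c,
\end{equation}
uniformly in $t\ge t_0$ and $\operatorname{Im}k\ge0$. This is clear for type (B), and is shown in Appendix~\ref{app:field} for type (G).

\subsection{The Wick expansion}\label{sec:wick}
Consider type (G). Let $0<\theta<\beta/2$ and $y=\epsilon\theta$. Let $G[\xi]$ be the number obtained from $A_T(iy)$ when $\Phi(t)$ is replaced by a function $\xi(t)$, and let $\bar G[\xi']=\overline{G[\bar\xi']}$. We call the two copies of $[-T,T]$ that carry $\xi$ and $\xi'$ the \emph{branches}. Expand $G[\xi]\bar G[\xi']$ in powers of $\xi,\xi'$, and replace each monomial by its sum over pairings, with
\begin{gather*}
\langle\xi(t)\xi(t')\rangle=v\,C(|t-t'|),\qquad\langle\xi'(t)\xi'(t')\rangle=v\,\overline{C(|t-t'|)},\\
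\langle\xi'(t')\xi(t)\rangle=w\,C_\theta(t'-t).
\end{gather*}
The series converges absolutely and defines an entire function $Z_T(v,w)$. By Wick's theorem,
\begin{equation}\label{Z}
Z_T(1,1)=\|e^{-\theta L}A_T(iy)\Omega\|^2,\qquad Z_T(1,0)=|\langle\Omega,A_T(iy)\Omega\rangle|^2 .
\end{equation}

\section{General environments}

The results of this section hold at any coupling strength and any speed.

\subsection{Coherent and incoherent transitions}
We begin with an estimate away from the crossing. Let $\psi=(\psi_\ua,\psi_\da)$ be as in (\ref{field}), and put
\[
f(t_2,t_1)=\exp\Bigl(-\frac{ig^2}{4}\int_{t_1}^{t_2}\frac{dt}{z}\Bigr).
\]

\begin{lemma}\label{lem1}
Let $\operatorname{Im}k\ge0$, $t_0\le t_1\le t_2$, and $|z|\ge R\ge1$ on $[t_1,t_2]$. Then
\[
\|\psi_\ua(t_2)-f(t_2,t_1)\psi_\ua(t_1)\|\le c/R,
\]
where $c$ depends only on $g$, $\epsilon$ and the environment.
\end{lemma}

\begin{proof}
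Let $Y=z^{-1}+z^{-2}\Phi(t)$ and $\varphi=\psi_\ua+\frac g2Y\psi_\da$. Since $Y(\Phi-z)=-1+z^{-2}\Phi^2$, the bound (\ref{field}) gives
\[
i\dot\varphi=\frac{g^2}{4}Y\psi_\ua+\frac g2\bigl(i\dot Y+z^{-2}\Phi^2\bigr)\psi_\da=\frac{g^2}{4z}\varphi+O(|z|^{-2}).
\]
Now use Duhamel's formula, with $|f|\le1$, $\int|z|^{-2}dt\le c/R$ and $\|\varphi-\psi_\ua\|\le c/R$.
\end{proof}

\begin{theorem}\label{thm1}
Let the environment be of type (B) or (G). Then $\Psi=\lim_{T\to\infty}A_T(0)\Omega$ exists, and
\begin{equation}\label{struct}
1_{(0,\infty)}(L)\Psi=0,\qquad1_{\{0\}}(L)\Psi=\sqrt{p_0}\;\Omega .
\end{equation}
Hence (\ref{split}) holds with $p_{\rm abs}=\|1_{(-\infty,0)}(L)\Psi\|^2$, and $p=p_0$ in a ground state. Moreover $A_T(iy)\Omega\to e^{yL/\epsilon}\Psi$ for $y>0$. If the environment is thermal, then
\begin{align}
p&=\lim_{T\to\infty}\|e^{-\theta L}A_T(i\epsilon\theta)\Omega\|^2,\qquad(0\le\theta<\beta/2),\label{shift}\\
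p&\le\liminf_{T\to\infty}\|A_T(i\kappa)\|^2 .\label{damped}
\end{align}
\end{theorem}

\begin{proof}
Let $k$ lie in a compact subset of the closed upper half-plane. Fix $u\in\mathbb R$, and take $t_0=u-T$ with $T\ge r+|u|$ and $r$ large. Lemma~\ref{lem1} gives $\psi_\ua(-r)=f(-r,t_0)\Omega+O(1/r)$. Since $|f(-r,t_0)|=1-O(1/r)$ and $\|\psi\|\le1$, it follows that $\psi_\da(-r)=O(r^{-1/2})$. We apply the lemma again on $[r,u+T]$. Because $z(t)^{-1}+z(-t)^{-1}=O(t^{-2})$, we have $f(u+T,r)f(-r,t_0)=1+O(1/r)$. Therefore
\[
\bra\ua U_k(u+T,u-T)\ket\ua\,\Omega=A_r(k)\Omega+O(r^{-1/2}).
\]
So the left side has a limit $\Psi(k)$, which does not depend on $u$. It is analytic in the upper half-plane, continuous up to the boundary, and of norm at most $1$.

For $k=iy$ with $y\ge1$, Lemma~\ref{lem1} applies to all of $[-T,T]$. Since $\int_{-T}^Tdt/z\to-i\pi/\epsilon$, we get
\begin{equation}\label{infty}
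\Psi(iy)=\sqrt{p_0}\;\Omega+O(1/y).
\end{equation}

By (\ref{K}), $e^{iuL}U_k(T,-T)e^{-iuL}=U_{k-\epsilon u}(u+T,u-T)$. Thus $\Psi(k)=e^{-ikL/\epsilon}\Psi$ for real $k$. After multiplication by a spectral projection $1_\Delta(L)$ with $\Delta$ bounded, this identity extends analytically:
\[
1_\Delta(L)\Psi(iy)=e^{yL/\epsilon}1_\Delta(L)\Psi .
\]
The left side stays bounded as $y\to\infty$, which proves the first part of (\ref{struct}). Hence $\Psi(iy)=e^{yL/\epsilon}\Psi\to1_{\{0\}}(L)\Psi$, and (\ref{infty}) gives the second part.

In the thermal case, (\ref{kms}) and H\"older's inequality give
\[
\|e^{-\theta L}a\Omega\|\le\|a\Omega\|^{1-2\theta/\beta}\|a\|^{2\theta/\beta},\qquad(0\le\theta\le\beta/2).
\]
For $\theta<\beta/2$ we apply this to $a=A_T(i\epsilon\theta)-A_{T'}(i\epsilon\theta)$. It shows that $e^{-\theta L}A_T(i\epsilon\theta)\Omega$ converges, and the limit is $e^{-\theta L}\Psi(i\epsilon\theta)=\Psi$. For $\theta=\beta/2$ we obtain
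\[
\|1_\Delta(L)\Psi\|=\lim_T\|1_\Delta(L)e^{-\beta L/2}A_T(i\kappa)\Omega\|\le\liminf_T\|A_T(i\kappa)\|
\]
for every bounded $\Delta$.
\end{proof}

For type (G), the theorem and (\ref{Z}) imply
\begin{equation}\label{Zlim}
Z_T(1,1)\to p,\qquad Z_T(1,0)\to p_0,\qquad(T\to\infty).
\end{equation}

\subsection{Bounded couplings}
For $\lambda\ge0$ let
\[
S_\lambda(y)=2\int_0^y\Bigl(\operatorname{Re}\sqrt{g^2+(\lambda+iy')^2}-\lambda\Bigr)dy' ,
\]
so that $S_0=S$. We estimate the damped propagator with a time-dependent norm.

\begin{lemma}\label{lem2}
Let $\|\Phi\|\le\lambda$ and $k=iy$, with $0<y\ne g$. There are functions $b(t)$ and $q(t)$ such that $Q=1+b\sigma_y$ satisfies
\begin{gather}
\dot Q+i(K^*Q-QK)\le qQ,\qquad\exp\int_{-\infty}^\infty q\,dt\le\frac{y+g}{|y-g|}\,e^{-S_\lambda(y)/\epsilon},\label{lyap}\\
0<b\le\min\Bigl(\frac yg,\ \frac gy,\ \frac{yg}{g^2+\epsilon^2t^2}\Bigr).\nonumber
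\end{gather}
Moreover $S_\lambda(y)\ge S(y)-2\lambda\min(y,g)$, and $S_\lambda(y)\to\pi g^2/2$ as $y\to\infty$.
\end{lemma}

\begin{proof}
For $x\ge0$ write $\sqrt{(x+iy)^2+g^2}=\nu+i\mu$ with $\nu,\mu\ge0$, and set $b=yg/(\nu^2+y^2)$. From $\nu\mu=xy$ and $\nu^2+y^2=g^2+x^2+\mu^2$ we obtain $y^2-\mu^2=byg$, and then
\begin{equation}\label{alg}
(y-bg)^2+b^2x^2+b^2\mu^2=\mu^2 .
\end{equation}
Also $x^2=\nu^2(1-g^2/(\nu^2+y^2))$, so $\nu$ increases with $x$. Hence $b$ decreases from $b_0=\min(y/g,g/y)$ to $0$.

We take $x=|s|+\lambda$ with $s=\epsilon t$. A computation with Pauli matrices gives
\[
i(K^*Q-QK)=-yQ+(y-bg)\sigma_z+b\,(s-\Phi(t))\sigma_x .
\]
Since $\|s-\Phi(t)\|\le x$, (\ref{alg}) shows that the last two terms together are at most $\mu Q$. Next,
\[
-\frac{Q}{1-b}\le\sigma_y\le\frac{Q}{1+b},
\]
and $b$ increases for $t<0$ and decreases for $t>0$. So the first inequality in (\ref{lyap}) holds with $q=\mu-y+q_1$, where $q_1=\dot b/(1+b)$ for $t<0$ and $q_1=-\dot b/(1-b)$ for $t>0$. We have
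\[
\exp\int q_1\,dt\le\frac{1+b_0}{1-b_0}=\frac{y+g}{|y-g|}.
\]
Apply Cauchy's theorem to $\sqrt{\zeta^2+g^2}-\zeta$ on the half-strip $\operatorname{Re}\zeta\ge\lambda$, $0\le\operatorname{Im}\zeta\le y$. It gives
\[
2\int_\lambda^\infty(y-\mu)\,dx=S_\lambda(y),
\]
which proves the second inequality. The last two claims follow from this formula. Indeed $0\le y-\mu\le\sqrt{byg}\le\min(y,g)$, and $y-\mu=\frac12g^2y/(x^2+y^2)+O(|x+iy|^{-3})$ for large $y$.
\end{proof}

\begin{theorem}\label{thm2}
Let the environment be thermal and of type (B), with $\|\Phi\|\le\lambda$. If $\kappa\neq g$, then
\[
p_0\le p\le\frac{\kappa+g}{|\kappa-g|}\,e^{-S_\lambda(\kappa)/\epsilon}.
\]
\end{theorem}

\begin{proof}
The lower bound is part of Theorem~\ref{thm1}. For any solution $\psi$ with $k=i\kappa$, Lemma~\ref{lem2} gives $\frac d{dt}\langle\psi,Q\psi\rangle\le q\langle\psi,Q\psi\rangle$. Since $Q\to1$ as $t\to\pm\infty$, this bounds $\limsup_T\|A_T(i\kappa)\|^2$ by the stated expression. Now use (\ref{damped}).
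\end{proof}

This proves (\ref{sandwich}). For every $\lambda$ the two bounds merge as $\beta\to\infty$. As $\epsilon\to0$ at fixed $\beta$, the upper bound tends to $\exp(-\beta(\sqrt{g^2+\lambda^2}-\lambda))$.

\section{The spin-boson model}

From now on the environment is of type (G), with $\beta<\infty$. We first compute the effect of a single boson. It then appears in the formulas on both sides of the crossover.

\subsection{Absorption of one boson}
Let $F$ be the regular Coulomb wave function determined by
\begin{equation}\label{coul}
F''(\rho)=\Bigl(\frac{g^2}{2\epsilon\rho}-1\Bigr)F(\rho),\qquad F(0)=0,\quad F'(0)=1,
\end{equation}
and let
\begin{equation}\label{Theta}
\Theta=\frac{\pi^2g^4}{\epsilon^2}\int_0^\infty\frac{J(\omega)}{e^{\beta\omega}-1}\,\frac{F(\omega^2/2\epsilon)^2}{\omega^2}\,d\omega .
\end{equation}
The turning point of (\ref{coul}) is at $\omega=g$. Semiclassical approximations to the corresponding term for classical noise are given in \cite{MMR}.

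We denote by $U^0$ the propagator for $\Phi=0$ and $k=iy$, and put
\[
\phi(t)=U^0(t,-T)\ket\ua,\qquad\tilde\phi(t)=\bra\ua U^0(T,t).
\]
Theorem~\ref{thm1}, applied to the trivial environment, gives $\tilde\phi\phi=\phi_\ua(T)\to\sqrt{p_0}$.

\begin{lemma}\label{lem3}
For $0<\theta<\beta/2$ we have $\partial_wZ_T(0,0)\to p_0\Theta$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $N_T=\tilde\phi\,\Pi\,\phi$ on $[-T,T]$ and $N_T=0$ elsewhere. With $\hat N(\omega)=\int e^{-i\omega t}N\,dt$,
\begin{equation}\label{one}
\partial_wZ_T(0,0)=\int|h(\omega)|^2e^{-2\theta\omega}|\hat N_T(-\omega)|^2\,d\omega .
\end{equation}
We have $\phi_\da(t)=-\frac{ig}2\int_{-T}^t\exp(i\int_{t'}^tz)\phi_\ua(t')\,dt'$. Since $|\phi|\le1$ and $y>0$, one integration by parts gives $|\phi_\da(t)|\le c/(1+|t|)$, uniformly in $T$. The same holds for $\tilde\phi_\da$. Hence $|N_T|\le c/(1+t^2)$.

The matrices $\phi\tilde\phi$ are bounded and solve $i\dot\varrho=[K,\varrho]$. Let $\varrho$ be a limit point as $T\to\infty$, and put $N=\tr\varrho\Pi$, $B_1=\tr\varrho\sigma_x$, $B_2=\tr\varrho\sigma_y$. Then
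\[
\dot B_1=-zB_2,\qquad\dot B_2=zB_1-g(\sqrt{p_0}-2N),\qquad\dot N=-\tfrac g2B_2 .
\]
We take Fourier transforms of distributions, and write $\check N=e^{y\omega/\epsilon}\hat N$ and likewise $\check B_j$. This gives
\[
\omega\check B_1=-\epsilon\check B_2',\qquad i\omega\check B_2=i\epsilon\check B_1'-2\pi g\sqrt{p_0}\,\delta+2g\check N,\qquad g\check B_2=-2i\omega\check N .
\]
On each half-line, $\check B_2$ therefore solves the differential equation (\ref{coul}) in the variable $\rho=\omega^2/2\epsilon$, and $\check B_1=-\partial_\rho\check B_2$.

Non-zero solutions oscillate without decay as $\rho\to\infty$, whereas $\hat N$ is bounded. So all three functions vanish for $\omega<0$. For $\omega>0$ we have $\check B_2\to0$ as $\omega\to0$, so $\check B_2$ is a multiple of $F$. The multiple is fixed by the second equation, according to which $\check B_1$ jumps by $2\pi g\sqrt{p_0}/i\epsilon$ at $\omega=0$. The result is
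\[
\hat N(\omega)=-1_{\omega>0}\;e^{-\theta\omega}\,\frac{\pi g^2\sqrt{p_0}}{\epsilon\,\omega}\,F(\omega^2/2\epsilon).
\]
This does not depend on the limit point. Hence $\hat N_T\to\hat N$ pointwise and boundedly, and we may pass to the limit in (\ref{one}).
\end{proof}

\subsection{Below the crossover temperature}

\begin{theorem}\label{thm3}
For each $\eta>0$ there is a constant $c_\eta$ with the following property. Let $\theta<\beta/2$, and suppose that $y=\epsilon\theta$ satisfies
\[
y\ge(1+\eta)g,\qquad y^2\ge\epsilon,\qquad y\ge c_\eta\|C\|_1 .
\]
Then
\[
p=\exp\Bigl(-\frac{\pi g^2}{2\epsilon}+\Theta+R\Bigr),\qquad|R|\le c_\eta\,\frac{g^4\,\|C\|_1\|C_\theta\|_1}{\epsilon\,y^4}.
\]
\end{theorem}

The proof is a polymer expansion in time, in the spirit of \cite{DK}. Taken separately, the two branches each contribute terms of order $1/\epsilon$ to $\log Z_T$. We never compute these, because (\ref{Zlim}) gives their sum exactly.

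We use the Koteck\'y-Preiss theorem \cite{KP} in the form of \cite[Theorem~1]{U}. Let the non-empty subsets $\Gamma$ of a finite set carry complex weights with
\[
\sum_{\Gamma\ni i}|W(\Gamma)|e^{|\Gamma|}\le1\quad\text{for every }i.
\]
Then the sum of $\prod W(\Gamma)$ over families of disjoint subsets is the exponential of an absolutely convergent power series in the weights. The terms of that series which contain $W(\Gamma)$ have total absolute value at most $|W(\Gamma)|e^{|\Gamma|}$.

\begin{proof}
All constants in this proof depend only on $\eta$.

\emph{Step 1: the free evolution.} The ratio $X=\phi_\da/\phi_\ua$ solves
\[
\dot X=izX-\tfrac{ig}2(1-X^2),\qquad X(-T)=0 .
\]
Thus $\frac d{dt}|X|\le\frac g2(1+|X|^2)-y|X|$, which is negative at $|X|=g/y$. Hence $|X|\le g/y<1$ at all times, and $\phi_\ua\ne0$.

For $X_1=X-g/2z$ we then find, using $\epsilon\le y^2$,
\[
\tfrac d{dt}|X_1|\le-\tfrac y2|X_1|+gy/|z| .
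\]
Since $|z(t)|\le|z(t')|(1+y|t-t'|)$, it follows that $|X|\le cg/|z|$. By time reversal, $\tilde X=\tilde\phi_\da/\tilde\phi_\ua$ obeys the same two bounds. Define
\[
r=\binom1X,\qquad l=\frac{(1,\tilde X)}{1+X\tilde X},\qquad P=rl,\qquad V(t,t')=\frac{\phi_\ua(t')}{\phi_\ua(t)}\,U^0(t,t').
\]
Then $P$ is a projection of rank one, $|r|,|l|\le c$, and
\begin{equation}\label{rl}
V(t,t')r(t')=r(t),\qquad l(t)V(t,t')=l(t'),\qquad|\Pi r|,\,|l\Pi|\le cg/|z| .
\end{equation}
A free solution $\chi$ with $l\chi=0$ has $\chi_\ua=-\tilde X\chi_\da$. Therefore
\[
\tfrac d{dt}\log(\chi_\da/\phi_\ua)=iz+\tfrac{ig}2(X+\tilde X),
\]
and the real part of this is at most $-y+g^2/y\le-y/c$. Also $U^0$ is a contraction and $|\dot\phi_\ua/\phi_\ua|\le g/2$. So for $t\ge t'$
\begin{equation}\label{gap}
\|V(t,t')(1-P(t'))\|\le c\,e^{-y(t-t')/c},\qquad\|V(t,t')\|\le e^{y(t-t')}.
\end{equation}

\emph{Step 2: polymers.} Divide both branches into cells of length $\ell=\ell_0/y$, with $T$ a multiple of $\ell$. Let
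\begin{equation}\label{disc}
|v|\,\|C\|_1\le\delta,\qquad|w|\,\|C_\theta\|_1\le\delta .
\end{equation}
The numbers $\ell_0$ and $\delta$ are chosen below. For cells $i,j$, possibly equal, let $c_{ij}$ be the integral over $i\times j$ of the modulus of the pairing. Then $\sum_jc_{ij}\le2\delta\ell$.

Each term of $G[\xi]/\phi_\ua(T)$ has the form $l(T)\,V\Pi V\cdots\Pi V\,r(-T)$, with a factor $-i\xi$ at each $\Pi$. On the second branch all matrices and coefficients are conjugated. We sort the terms of $Z_T/|\phi_\ua(T)|^2$ according to the set of pairs $\{i,j\}$ that are joined by at least one pairing. We call these pairs \emph{bonds}, and call a cell \emph{active} if it belongs to a bond.

At each boundary between two cells we also insert $1=P+(1-P)$. The boundary is \emph{open} if the second term is chosen, and we then regard it as an edge between the two cells. The bonds and open boundaries form a graph on the cells.

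Since $P=rl$ has rank one, each contribution factorizes over the connected components of this graph. An isolated inactive cell contributes $lVr=1$. Therefore
\[
Z_T(v,w)=|\phi_\ua(T)|^2\sum_{\{\Gamma\}\ \rm disjoint}\ \prod_\Gamma W(\Gamma),
\]
where $W(\Gamma)$ is the sum over connected graphs on the set of cells $\Gamma$ with at least one edge, loops included.

\emph{Step 3: the weights.} Let $4\delta\ell\le1$. Summing and integrating over all pairings on a bond costs at most $e^{c_{ij}}-1\le4\delta\ell\,\hat c_{ij}$, where $\sum_j\hat c_{ij}\le1$. There are at least half as many bonds as active cells, so each active cell receives a factor $\sqrt{4\delta\ell}$. By (\ref{gap}) its matrix has norm at most $e^{\ell_0}$, whatever the number of insertions of $\Pi$.

An inactive cell with exactly one open boundary gives zero, by (\ref{rl}). One with two open boundaries gives at most $ce^{-\ell_0/c}$. Hence
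\[
|W(\Gamma)|\le\bar W(\Gamma):=\sigma^{|\Gamma|}\sum_{\rm graphs}\ \prod_{\rm bonds}\hat c_{ij},\qquad\sigma=c\max\bigl(e^{-\ell_0/c},\,e^{\ell_0}\sqrt{\delta\ell}\bigr).
\]
Give open boundaries the weight $1$. The total weight of the possible edges at any cell is then at most $3$. We choose a spanning tree and sum freely over the other edges. Cayley's formula gives
\[
\sum_{\Gamma\ni i,\ |\Gamma|=n}\bar W(\Gamma)\le\sigma^ne^{3n}3^{n-1}\frac{n^{n-2}}{(n-1)!}\le(3e^4\sigma)^n .
\]
We fix $\ell_0$ large, and then $\delta=y/c$ small, so that $3e^5\sigma\le\frac12$. Then $\sum_{\Gamma\ni i}\bar W(\Gamma)e^{|\Gamma|}\le1$.

One more factor is available. A maximal string of cells joined by open boundaries contributes a number $l\cdots r$, and its first and last cells are active. By (\ref{rl}), its first $\Pi$ acts directly on $r(t)$ and its last on $l(t')$, for some times $t,t'$ in the string. (If there is only one, write $\Pi=\Pi^2$.) This improves the bound by the factor $cg^2/|z(t)z(t')|$.

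If $\Gamma$ meets both branches, we use this on one string of each. With $z_i$ the minimum of $|z|$ on the cell $i$, we get
\begin{equation}\label{mixed}
|W(\Gamma)|\le c\,\bar W(\Gamma)\,\frac{g^4}{y^2}\,\max_{i\in\Gamma}z_i^{-2}.
\end{equation}

\emph{Step 4: conclusion.} By the Koteck\'y-Preiss theorem,
\[
D_T(v,w)=\log Z_T(v,w)-\log Z_T(v,0)
\]
is analytic on the polydisc (\ref{disc}). Only the polymers that meet both branches depend on $w$, and their weights vanish at $w=0$. So $D_T$ is the sum of the terms containing such a polymer. By (\ref{mixed}),
\[
|D_T|\le c\,\frac{g^4}{y^2}\sum_iz_i^{-2}\le c\,\frac{g^4}{y^2}\Bigl(\frac1{y^2}+\frac1{\epsilon\ell y}\Bigr)\le c\,\frac{g^4}{\epsilon y^2}.
\]
If $c_\eta$ is large, the radii of the polydisc satisfy $\delta/\|C_\theta\|_1\ge\delta/\|C\|_1\ge2$. Since $D_T(v,0)=0$, Cauchy's estimates give
\[
|D_T(1,1)-\partial_wD_T(0,0)|\le c\,\frac{g^4}{\epsilon y^2}\,\frac{\|C\|_1\|C_\theta\|_1}{\delta^2}.
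\]
Now let $T\to\infty$. Then $\operatorname{Re}D_T(1,1)\to\log(p/p_0)$ by (\ref{Zlim}), and $\partial_wD_T(0,0)\to\Theta$ by Lemma~\ref{lem3}.
\end{proof}

The next statement contains (\ref{low}).

\begin{corollary}\label{cor}
Consider the Ohmic bath. Let $0<\eta\le1$, and suppose that $\kappa\ge(1+\eta)g$, $\kappa^2\ge2\epsilon$, $\beta\omega_c\ge1$ and $\alpha\omega_c\le\kappa/c$. Then
\[
\log\frac p{p_0}=\alpha\,\vartheta(\kappa/g)\Bigl(1+O\Bigl(\frac{\alpha\omega_c}\kappa+\frac1{\beta\omega_c}+\frac{\epsilon^2}{\kappa^4}\Bigr)\Bigr).
\]
The constants depend only on $\eta$.
\end{corollary}

\begin{proof}
Take $y=\kappa(1+\eta/2)/(1+\eta)$ in Theorem~\ref{thm3}. By (\ref{norms}), $\|C\|_1\le c\alpha\omega_c$ and $\|C_\theta\|_1\le c\alpha/\beta$. Hence $|R|\le c\alpha^2\omega_cg^4/\kappa^5$, while $\vartheta(\kappa/g)\ge g^4/c\kappa^4$.

To evaluate $\Theta$ we iterate
\[
F(\rho)=\sin\rho+\frac{g^2}{2\epsilon}\int_0^\rho\sin(\rho-\rho')F(\rho')\,\frac{d\rho'}{\rho'} .
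\]
Replacing every sine by its argument gives $F_0=\epsilon g^{-2}xI_1(x)$, where $x=g\omega/\epsilon$ and $\rho=\omega^2/2\epsilon$. In each term the arguments add up to $\rho$. Therefore $|F|\le F_0$ and $|F-F_0|\le\rho^2F_0/6$.

With $F_0$ in place of $F$, and without the factor $e^{-\omega/\omega_c}$, the integral (\ref{Theta}) equals $\alpha\vartheta(\kappa/g)$. These two changes cause a relative error of at most $\epsilon^2x^4/g^4+\epsilon x/g\omega_c$ in the integrand. With respect to that integrand, the mean of $x^j$ is at most $c(g/\kappa)^j$ for $j\le4$.
\end{proof}

\subsection{Above the crossover temperature}
For $\kappa<g$ the bound (\ref{gap}) fails at the crossing, and the exponent changes. Part (b) below is the microscopic counterpart of the formula of \cite{FH}, with an exponentially small remainder. Parts (a) and (c) give (\ref{high}).

\begin{theorem}\label{thm4}
Consider the Ohmic bath, and fix $g$, $\omega_c$ and $0<\eta<1$. There is a constant $c$ such that the following holds for $\beta\omega_c\ge1$ and $\kappa\le(1-\eta)g$.
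\begin{enumerate}
\item[(a)] If $\alpha\le\kappa/c$, then $p\le c\,e^{-(S(\kappa)-c\alpha)/\epsilon}$.
\item[(b)] If $\alpha\le\epsilon/c$, then $|p-p_0-p_0\Theta|\le c\,(\alpha/\epsilon)^2e^{-S(\kappa)/\epsilon}$.
\item[(c)] If $\kappa$ and $0<a\le\kappa/c$ are fixed and $\beta=2\kappa/\epsilon$, then
\[
\limsup_{\epsilon\to0}\ \frac1a\int_0^a|\epsilon\log p+S(\kappa)|\,d\alpha\le ca .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Define $Z_T$ with the Ohmic density at coupling $1$, and with $\theta=\beta/2-1/(4\omega_c)$. Then $\kappa/2\le y\le\kappa$ and $\kappa-y=\epsilon/4\omega_c$. By (\ref{Zlim}), $Z_T(\alpha,\alpha)\to p$ and $Z_T(\alpha,0)\to p_0$ for $\alpha>0$. We claim that
\begin{equation}\label{claim}
\limsup_{T\to\infty}\ \sup_{|v|,|w|\le a}|Z_T(v,w)|\le c\,e^{-(S(\kappa)-ca)/\epsilon},\qquad(a\le\kappa/c).
\end{equation}

To prove this, place the two branches one after the other and apply Lemma~\ref{lem4} below, with $m=2a\|C\|_1\le ca$. Let
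\[
d=\frac1{1-(1-\eta)^2},\qquad y_1=y-6dm\ge y/2 .
\]
Take $Q$, $b$, $q$ from Lemma~\ref{lem2}, with $\lambda=0$ and with $y_1$ in place of $y$. On the first branch we use the variable $\tilde\psi=Q^{1/2}\psi$. Its equation has the form required in Lemma~\ref{lem4}, with $\mathsf M=Q^{1/2}\Pi Q^{-1/2}$. The excess damping $y-y_1$ adds a term to (\ref{lyap}):
\[
\langle\tilde\psi,i(\mathsf K^*-\mathsf K)\tilde\psi\rangle\le q|\tilde\psi|^2-6dm\,\langle\psi,(\Pi Q+Q\Pi)\psi\rangle .
\]
Since $\Pi Q+Q\Pi=2\Pi+b\sigma_y$ and $(1-b^2)^{-1}\le d$, we have
\begin{gather*}
\langle\psi,(\Pi Q+Q\Pi)\psi\rangle\ge|\psi_\da|^2-b^2|\psi_\ua|^2,\qquad|\psi_\ua|^2\le d|\tilde\psi|^2,\\
|\mathsf M\tilde\psi|^2=|\psi_\da|^2,\qquad|\mathsf M^*\tilde\psi|^2=\frac{|(Q\psi)_\da|^2}{1-b^2}\le2d\bigl(|\psi_\da|^2+b^2|\psi_\ua|^2\bigr).
\end{gather*}
Thus the hypothesis of Lemma~\ref{lem4} holds with the rate $q+12d^2mb^2$. The second branch is the complex conjugate of the first and has the same rate. At the junction we project on $\ket\ua$. In the variables $\tilde\psi$ this is a matrix whose norm tends to $1$ as $T\to\infty$.

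Finally, $\int b^2dt\le c/\epsilon$, and $S(y_1)\ge S(\kappa)-2g(\kappa-y_1)\ge S(\kappa)-c(a+\epsilon)$. Together with (\ref{lyap}) this proves (\ref{claim}).

By Vitali's theorem, $Z_T(\alpha,\alpha)$ converges to an analytic function $p(\alpha)$ on the disc $|\alpha|<\kappa/c$. It obeys (\ref{claim}) with $a=|\alpha|$, which proves (a). In the same way $Z_T(\alpha,0)\to p_0$ on the disc, so $\partial_vZ_T(0,0)\to0$. Lemma~\ref{lem3} then gives $p(0)=p_0$ and $\alpha p'(0)=p_0\Theta$. Since $\kappa\ge\epsilon/2\omega_c$, we may use Cauchy's estimates on a circle of radius $\epsilon/c$. This proves (b).

For (c), consider $\varphi(\alpha)=(p(\alpha)-p_0)/\alpha$ on $|\alpha|\le2a$. As $p_0\le e^{-S(\kappa)/\epsilon}$, the maximum principle gives
\[
|\varphi|\le M:=c\,a^{-1}e^{-(S(\kappa)-ca)/\epsilon}.
\]
By Lemma~\ref{lem5} below, $\epsilon\log(M/|\varphi(0)|)\le ca+o(1)$. By Appendix~\ref{app:mean}, the mean of $\epsilon\log(M/|\varphi|)$ over $[0,a]$ is then also at most $ca+o(1)$. For real $\alpha>0$ we have $p\ge p_0$, and hence $p\ge\alpha|\varphi(\alpha)|$. Together with (a) this proves (c).
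\end{proof}

The first of the two lemmas says that a Wick average with an integrable complex kernel costs no more than a loss of damping. Its proof is an energy estimate for a hierarchy of the kind introduced in \cite{TK}.

\begin{lemma}\label{lem4}
Let $\dot\psi=-i(\mathsf K+\xi\mathsf M)\psi$ on $[t_-,t_+]$, where $\mathsf K(t)$ and $\mathsf M(t)$ are bounded, piecewise continuous matrices. Let $\langle\psi\rangle$ be the Wick average of the solution with respect to a bounded, piecewise continuous, symmetric kernel $\mathsf C$. Suppose that $\int|\mathsf C(t,t')|\,dt'\le m$ for all $t$, and that
\[
i(\mathsf K^*-\mathsf K)+2m(\mathsf M\mathsf M^*+\mathsf M^*\mathsf M)\le\mathsf q(t).
\]
Then $|\langle\psi(t_+)\rangle|^2\le e^{\int\mathsf q}|\psi(t_-)|^2$. If $\psi$ is multiplied by a matrix $B$ at an intermediate time, the bound is multiplied by $\|B\|^2$.
\end{lemma}

\begin{proof}
For $u_1,\dots,u_j\ge t$, let $\psi_j(t;u)$ be the Wick average of $\xi(u_1)\cdots\xi(u_j)\psi(t)$, with pairings among the $\xi(u_n)$ omitted. The Dyson series gives $|\psi_j|\le c^{j+1}$ and
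\[
i\partial_t\psi_j(t;u)=\mathsf K\psi_j(t;u)+\mathsf M\psi_{j+1}(t;t,u)+\sum_{n=1}^j\mathsf C(u_n,t)\,\mathsf M\psi_{j-1}(t;u\setminus u_n).
\]
Introduce the weight
\[
\rho_t(u)=\Bigl(m+\int_{t_-}^t|\mathsf C(u,t')|\,dt'\Bigr)^{-1}\in\Bigl[\frac1{2m},\frac1m\Bigr],
\]
which satisfies $\partial_t\rho_t(u)=-|\mathsf C(u,t)|\rho_t(u)^2$. For the sequence $\boldsymbol\psi=(\psi_j)_j$ put
\[
\|\boldsymbol\psi\|^2=\sum_j\frac1{j!}\int_{[t,t_+]^j}|\psi_j(t;u)|^2\prod_n\rho_t(u_n)\,du_n .
\]
Write $\boldsymbol\psi^u=(\psi_{j+1}(t;u,\cdot))_j$. We differentiate the functions $\psi_j$, the domain of integration and the weights, and obtain
\begin{align*}
\frac d{dt}\|\boldsymbol\psi\|^2\le{}&\langle\boldsymbol\psi,i(\mathsf K^*-\mathsf K)\boldsymbol\psi\rangle+2\|\mathsf M^*\boldsymbol\psi\|\,\|\boldsymbol\psi^t\|-\rho_t(t)\|\boldsymbol\psi^t\|^2\\
&+\int_t^{t_+}|\mathsf C(u,t)|\Bigl(2\rho_t(u)\|\boldsymbol\psi^u\|\,\|\mathsf M\boldsymbol\psi\|-\rho_t(u)^2\|\boldsymbol\psi^u\|^2\Bigr)du .
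\end{align*}
Completing the squares bounds all terms but the first by $2m\|\mathsf M^*\boldsymbol\psi\|^2+m\|\mathsf M\boldsymbol\psi\|^2$. Hence $\frac d{dt}\|\boldsymbol\psi\|^2\le\mathsf q\|\boldsymbol\psi\|^2$. At both ends of the interval only $j=0$ contributes to the norm. A matrix $B$ acts on each $\psi_j$ separately.
\end{proof}

\begin{lemma}\label{lem5}
Consider the Ohmic bath, and fix $g$, $\omega_c$ and $0<\kappa<g$. For small $\epsilon$,
\[
p_0\Theta\ge c^{-1}\alpha\sqrt\epsilon\;e^{-S(\kappa)/\epsilon}.
\]
\end{lemma}

\begin{proof}
Write (\ref{coul}) as $F''=VF$. For $\omega<g$ the function $V$ is positive and decreasing, so $F\ge\rho$ and $F'>0$. Moreover $F'^2-VF^2$ starts at $1$ and has derivative $-V'F^2>0$. Hence $F'/F\ge\sqrt V$. Integrating from $\rho=\epsilon/g^2$ gives
\[
F(\omega^2/2\epsilon)\ge\frac\epsilon c\exp\Bigl(\frac1\epsilon\int_0^\omega\sqrt{g^2-x^2}\,dx\Bigr),\qquad(\sqrt2\,\epsilon/g\le\omega<g).
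\]
Near $\omega_*=\sqrt{g^2-\kappa^2}$, the integrand of $p_0\Theta$ is therefore at least $c^{-1}\alpha e^{E(\omega)/\epsilon}$, where
\[
E(\omega)=-\frac{\pi g^2}2+2\int_0^\omega\sqrt{g^2-x^2}\,dx-2\kappa\omega .
\]
We have $E'(\omega_*)=0$. Comparing areas in the quarter disc of radius $g$ gives $E(\omega_*)=-S(\kappa)$. Now integrate over $|\omega-\omega_*|\le\sqrt\epsilon$.
\end{proof}

Lemma~\ref{lem5} and Theorem~\ref{thm4}(b) give $p=(p_0+p_0\Theta)(1+o(1))$ for $\alpha=o(\epsilon^{5/2})$ at fixed $\kappa<g$. In particular (\ref{high}) holds pointwise for $\alpha=\epsilon^n$, $n\ge3$. In that regime the transition is made by absorbing one boson of energy $\sqrt{g^2-\kappa^2}$ and tunneling through the rest of the gap. That energy falls continuously to zero at the crossover.

\section{Extensions}\label{sec:ext}

The identity (\ref{split}) uses stationarity but not equilibrium. Its proof applies to any form factor $h$ with the stated integrability, and hence to several reservoirs at different temperatures. Theorem~\ref{thm4} uses the Ohmic form only through a bound on $\|C\|_1$ and the positivity of $J$ near $\omega_*$. Some infrared condition is to be expected, since for $J\propto1/\omega$ Shytov \cite{Sh00} predicts a change of the exponent already at zero temperature.

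Three questions remain open. First, we have not proved the lower bound in (\ref{high}) for every fixed small $\alpha$. Theorem~\ref{thm4}(c) allows an exceptional set of couplings, of small relative measure, which may depend on $\epsilon$. Second, the limit $\epsilon\to0$ with both the coupling and the temperature fixed is covered only by (\ref{split}) and, for bounded couplings, by Theorem~\ref{thm2}. Third, the identification of time translations with shifts of the bias needs a linear sweep. Non-linear sweeps and transverse couplings are not treated here.

\appendix
\section{Appendix}

\subsection{}\label{app:field}
We prove (\ref{field}) for type (G). The Dyson series represents $\psi(t)$ as a convergent sum of integrals of coherent vectors. Products of $\Phi(t)$ and $\dot\Phi(t)$ act on it term by term, which also justifies the differentiation in Lemma~\ref{lem1}.

Let $B$ be $\Phi(t)$ or $\dot\Phi(t)$. For real $\zeta$,
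\[
e^{i\zeta B}\Phi(t')e^{-i\zeta B}=\Phi(t')+\zeta\chi(t'),
\]
where $\chi(t')$ is $-2\operatorname{Im}C(t-t')$ or $-2\operatorname{Im}\dot C(t-t')$ respectively. Hence
\[
e^{i\zeta B}\psi(t)=U^\zeta\,\ket\ua\otimes e^{i\zeta B}\Omega ,
\]
where $U^\zeta$ is the propagator from $t_0$ to $t$ with $z$ replaced by $z-\zeta\chi$. It is entire in $\zeta$, and $\|U^\zeta\|\le e^{|\zeta|\|\chi\|_1}$. We differentiate once or twice at $\zeta=0$ and use Cauchy's estimates. The claim follows because $\|\chi\|_1$ and $\|B^j\Omega\|$ do not depend on $t$.

\subsection{}\label{app:ohm}
Let $\Sigma(\zeta)=\sum_{j\ge0}(\zeta+j)^{-2}$. Expanding the Bose factors gives, for the density (\ref{ohm}),
\begin{gather*}
C_\theta(t)=\frac{2\alpha}{\beta^2}\Bigl(\Sigma\bigl(a+\tfrac{it}\beta\bigr)+\Sigma\bigl(a'-\tfrac{it}\beta\bigr)\Bigr),\\
\beta a=\omega_c^{-1}+2\theta,\qquad\beta a'=\omega_c^{-1}+\beta-2\theta .
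\end{gather*}
For $\operatorname{Re}\zeta>0$ one has $|\Sigma(\zeta)-\zeta^{-1}|\le c|\zeta|^{-2}$. Moreover
\[
\int\Bigl|\frac1{a+i\tau}+\frac1{a'-i\tau}\Bigr|\,d\tau\le\frac{\pi(a+a')}{\min(a,a')} .
\]
Hence $C_\theta$ is integrable. If $\beta\omega_c\ge1$ then $a+a'\le3$, and (\ref{norms}) follows. Since $\Sigma'(\zeta)=O(|\zeta|^{-2})$ on vertical lines, $\dot C$ is integrable as well.

\subsection{}\label{app:mean}
Let $\varphi$ be analytic with $|\varphi|\le M$ on $|\alpha|<2a$, and let $\varphi(0)\neq0$. We claim that
\[
\frac1a\int_0^a\log\frac M{|\varphi(\alpha)|}\,d\alpha\le c\log\frac M{|\varphi(0)|},
\]
with a universal constant.

\begin{proof}
By Blaschke factorization, $\log(M/|\varphi|)$ is the sum of a non-negative harmonic function and of the Green functions $\mathcal G(\cdot,\zeta)$ of the disc, where $\zeta$ runs over the zeros of $\varphi$. It suffices to prove the inequality for each summand. For the harmonic function, and for zeros with $|\zeta|\ge3a/2$, it follows from Harnack's inequality on $|\alpha|<3a/2$. If $|\zeta|<3a/2$, then $\mathcal G(0,\zeta)\ge\log(4/3)$. The mean of $\mathcal G(\alpha,\zeta)\le\log(4a/|\alpha-\zeta|)$ over $[0,a]$ is at most a universal constant.
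\end{proof}

\begin{thebibliography}{99}
\bibitem{A} I. Affleck, Quantum-statistical metastability, Phys. Rev. Lett. 46 (1981), 388.
\bibitem{AS} V. M. Akulin, W. P. Schleich, Landau-Zener transition to a decaying level, Phys. Rev. A 46 (1992), 4110.
\bibitem{AR} P. Ao, J. Rammer, Phys. Rev. Lett. 62 (1989), 3004; Quantum dynamics of a two-state system in a dissipative environment, Phys. Rev. B 43 (1991), 5397.
\bibitem{ABFS} L. Arceci, S. Barbarino, R. Fazio, G. E. Santoro, Dissipative Landau-Zener problem and thermally assisted quantum annealing, arXiv:1705.05379.
\bibitem{AFGG} J. E. Avron, M. Fraas, G. M. Graf, P. Grech, Landau-Zener tunneling for dephasing Lindblad evolutions, Commun. Math. Phys. 305 (2011), 633.
\bibitem{BR} O. Bratteli, D. W. Robinson, Operator Algebras and Quantum Statistical Mechanics 2, Springer, 1997, Section 5.3.
\bibitem{BE} S. Brundobler, V. Elser, S-matrix for generalized Landau-Zener problem, J. Phys. A 26 (1993), 1211.
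\bibitem{DK} W. De Roeck, A. Kupiainen, `Return to equilibrium' for weakly coupled quantum systems: a simple polymer expansion, Commun. Math. Phys. 305 (2011), 797.
\bibitem{D} A. M. Dykhne, Adiabatic perturbation of discrete spectrum states, Sov. Phys. JETP 14 (1962), 941.
\bibitem{FH} M. Fraas, L. H\"anggli, On Landau-Zener transitions for dephasing Lindbladians, Ann. Henri Poincar\'e 18 (2017), 2447.
\bibitem{GWH} H. Grabert, U. Weiss, P. H\"anggi, Quantum tunneling in dissipative systems at finite temperatures, Phys. Rev. Lett. 52 (1984), 2193.
\bibitem{J} A. Joye, Adiabatic Lindbladian evolution with small dissipators, Commun. Math. Phys. 391 (2022), 223.
\bibitem{JMS} A. Joye, M. Merkli, D. Spehner, Adiabatic transitions in a two-level system coupled to a free Boson reservoir, arXiv:2001.10097.
\bibitem{KP} R. Koteck\'y, D. Preiss, Cluster expansion for abstract polymer models, Commun. Math. Phys. 103 (1986), 491.
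\bibitem{L} L. D. Landau, Zur Theorie der Energie\"ubertragung II, Phys. Z. Sowjetunion 2 (1932), 46.
\bibitem{LCD} A. J. Leggett et al., Dynamics of the dissipative two-state system, Rev. Mod. Phys. 59 (1987), 1.
\bibitem{MMR} R. K. Malla, E. G. Mishchenko, M. E. Raikh, Suppression of the Landau-Zener transition probability by weak classical noise, Phys. Rev. B 96 (2017), 075419.
\bibitem{NT} P. Nalbach, M. Thorwart, Landau-Zener transitions in a dissipative environment: numerically exact results, arXiv:0906.1473.
\bibitem{S} K. Saito, M. Wubs, S. Kohler, Y. Kayanuma, P. H\"anggi, Dissipative Landau-Zener transitions of a qubit: bath-specific and universal behavior, Phys. Rev. B 75 (2007), 214308.
\bibitem{Sh00} A. V. Shytov, Dissipative Landau-Zener tunneling at marginal coupling, arXiv:cond-mat/0001012.
\bibitem{Sh04} A. V. Shytov, Landau-Zener transitions in a multilevel system: an exact result, Phys. Rev. A 70 (2004), 052708.
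\bibitem{Si} N. A. Sinitsyn, Counterintuitive transitions in the multistate Landau-Zener problem with linear level crossings, arXiv:quant-ph/0403113.
\bibitem{TK} Y. Tanimura, R. Kubo, Time evolution of a quantum system in contact with a nearly Gaussian-Markoffian noise bath, J. Phys. Soc. Jpn. 58 (1989), 101.
\bibitem{U} D. Ueltschi, Cluster expansions and correlation functions, Moscow Math. J. 4 (2004), 511.
\bibitem{W} M. Wubs, K. Saito, S. Kohler, P. H\"anggi, Y. Kayanuma, Gauging a quantum heat bath with dissipative Landau-Zener transitions, Phys. Rev. Lett. 97 (2006), 200404.
\bibitem{Z} C. Zener, Non-adiabatic crossing of energy levels, Proc. R. Soc. Lond. A 137 (1932), 696.
\end{thebibliography}

\end{document}
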